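# DISTRIBUTION-FREE CONTROL OF THE FALSE DISCOVERY RATE IN LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

## EXACT AND EFFICIENT RANK-BASED SELECTION

A variable selection rule is proposed for linear models with a fixed design. It controls the false discovery rate in finite samples under any exchangeable error distribution. Exactness costs no asymptotic power. Under conditions on the design and the tails, and uniformly in the coefficients, the rule matches the Benjamini–Hochberg procedure of a Gaussian model whose noise variance is the inverse Fisher information of the unknown error density. It combines the one-step $R$-estimation method of Hallin, Oja and Paindaveine [*Ann. Statist.* **34** (2006)] with a permutation that makes an arbitrary design nearly orthogonal to its own permuted copies. We also show that, with $p$ regressors and an integer $1/q$, about $p/q$ observations are necessary and sufficient for a distribution-free rule of level $q$ to detect strong signals at every design.

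## 1. Introduction.

1.1. *Variable selection with a fixed design.* Consider the model

$$Y=\beta_0\mathbf 1+X\beta+\varepsilon, \tag{1.1}$$

where $X$ is a nonrandom $n\times p$ matrix and $[\mathbf 1,X]$ has full column rank. The *false discovery rate* (FDR) of a selected set $\hat S\subset\{1,\dots,p\}$ is the expectation of $\#\{j\in\hat S:\beta_j=0\}/\max(|\hat S|,1)$. It is to be kept below a level $q\in(0,1)$. The usual benchmark for power is the step-up procedure of Benjamini and Hochberg [4], hereafter BH.

For Gaussian errors, finite-sample control is provided by the knockoff filter [2] and by conditional calibration [12]. Both rest on rotation invariance of $\varepsilon$, which for independent errors forces normality; see Section 4.2 of [18]. Model-X knockoffs [9] avoid this assumption but require random regressors with a known law. Data splitting [11] gives asymptotic guarantees.

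1.2. *Exact tests.* For a single hypothesis, exchangeability of the errors is enough. Lei and Bickel [18] obtain an exact test from a cyclic group of permutations. Wen, Wang and Wang [24] and Guan [15] enlarge the design by permuted copies of itself, which gives a conservative test and a test valid up to a factor of two, respectively.

Such $p$-values can be combined by the Benjamini–Yekutieli correction [5], which divides the level by about $\log p$. This loss is substantial. When the standardized coefficients are bounded, the corrected procedure has vanishing power, even with ideal Gaussian $p$-values. BH keeps positive power if, for instance, a fixed fraction of those coefficients equal a nonzero constant.

This raises the question whether one method can

(i) control the FDR for every $n$, every fixed design and every exchangeable error law;

(ii) lose no asymptotic power relative to BH when the errors are Gaussian;

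(iii) behave, at a non-Gaussian density $f$, like BH applied to estimators that reach the Cramér–Rao bound for known $f$.

To our knowledge, even (i) and (ii) have not been obtained together. We obtain all three, under the conditions stated in Sections 4 and 5.

1.3. *R-estimation.* Hallin, Oja and Paindaveine [16] estimate a shape matrix by moving a preliminary estimator along a rank-based central sequence. They stop at the first point where the recomputed central sequence no longer points forward. The right step length depends on an unknown cross-information quantity, and this rule finds it without estimating a density.

We carry out that step in a model enlarged by permuted copies of $X$. Applied to permuted responses, the same estimator then produces exact replicates of its whole error vector, and these calibrate BH.

Two difficulties arise. First, the permutation must not destroy information. It is chosen by a genetic algorithm in [18], and under sub-Gaussian design assumptions by Li, Zhou and Zhang [19], who leave a finer analysis of power open. We construct a suitable one for every design with $p/n$ small. Second, the asymptotic representation of the $R$-estimator has to hold simultaneously for all coefficients, with $p$ nearly of order $n$.

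1.4. *Outline of the paper.* Section 2 constructs the replicates. Section 3 defines the selection rule, proves its exactness and determines how many observations distribution-free selection needs. Section 4 introduces the $R$-estimator, and Section 5 deals with power. The longer proofs are in the Appendix.

## 2. Exact replicates of the estimation error.

2.1. *Permuted designs.* We may assume that the columns of $X$ are centered. Let $s_j^2:=[(X'X)^{-1}]_{jj}$ and $\theta_j:=\beta_j/s_j$. The least squares estimator of $\theta_j$ is $z_j'Y$ for a unit vector $z_j$. Put $\Gamma_{jl}:=z_j'z_l$, and let $h$ be the largest leverage of $[\mathbf 1,X]$, so that $h\ge p/n$. Functions act on vectors coordinatewise, and $\|\cdot\|$ is the Euclidean or operator norm.

Let $m\ge2$. Call a permutation matrix $\Pi$ *admissible* if $\Pi^m=I$ and

$$[\mathbf 1,\;X,\;\Pi X,\;\dots,\;\Pi^{m-1}X] \tag{2.1}$$

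has full column rank. Let $G$ be the projection onto its column space $\mathcal W$. Let $w_j'Y$ be the least squares estimator of $\theta_j$ in the enlarged model (2.1). We consider estimators $\hat\theta=T(Y)$ of the form

$$T_j(y)=w_j'y+\tau_j\big((I-G)y\big),\qquad j=1,\dots,p, \tag{2.2}$$

with arbitrary measurable $\tau_j$. Put $\delta^{(k)}:=T(\Pi^k\varepsilon)$.

PROPOSITION 2.1. *Let $\Pi$ be admissible. Then*

(i) *$T(Y)=\theta+\delta^{(0)}$, and $T(\Pi^kY)=\delta^{(k)}$ for $1\le k<m$;*

(ii) *if $\varepsilon$ is exchangeable, the law of $(\delta^{(0)},\dots,\delta^{(m-1)})$ is invariant under cyclic shifts.*

PROOF. Let $\mu:=\beta_0\mathbf 1+X\beta$. Then $\Pi^k\mu\in\mathcal W$, and $w_j'\Pi^k\mu$ equals $\theta_j$ for $k=0$ and zero for $1\le k<m$. This gives (i). Replacing $\varepsilon$ by $\Pi\varepsilon$ shifts the tuple, which gives (ii). □

2.2. *Choice of the permutation.* The matrix $\bar\Pi:=m^{-1}\sum_{k=0}^{m-1}\Pi^k$ projects onto the vectors that are constant on the cycles of $\Pi$. It commutes with $G$. Hence $P:=G(I-\bar\Pi)$ is a projection, of rank $D:=(m-1)p$ when $\Pi$ is admissible. Put $g:=\max_iG_{ii}$, and let the columns of $Q$ be an orthonormal basis of the column space of $X$.

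PROPOSITION 2.2. *There is a universal constant $C_0$ such that, with $\omega:=C_0m^{5/2}(p/n)^{1/4}$, the following holds for every design.*

(i) *A permutation matrix with $\Pi^m=I$ and $\|Q'\Pi^kQ\|\le\omega/m$ for $1\le k<m$ can be found in polynomially many real arithmetic operations.*

(ii) *If $\omega\le1/2$, this permutation is admissible, $g\le2mh$, and for all $j$,*

$$\|w_j-z_j\|\le3\omega,\qquad\|Pw_j-z_j\|\le3\omega+(2/m)^{1/2}.$$

PROOF. See Section A.1. □

The proof uses the barrier method of Batson, Spielman and Srivastava [3]. Related existence results for permuted matrices, without the constraint of forming a group, are due to Marcus, Spielman and Srivastava [20].

## 3. Distribution-free control of the false discovery rate.

3.1. *A calibrated step-up rule.* Let $\bar\Phi$ be the standard normal tail function, and define $t_r$ by $2\bar\Phi(t_r)=qr/p$. For $x\in\mathbb R^p$ and $c\ge0$, put

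$$V_c(x,r):=\#\{j:|x_j|>ct_r\},\qquad L_c(x):=\min\Big\{1,\ \max_{1\le r\le p}V_c(x,r)/r\Big\}.$$

BH *with standard error $c$* finds the largest $\hat r\in\{1,\dots,p\}$ such that $V_c(\hat\theta,\hat r)\ge\hat r$, and selects $\{j:|\hat\theta_j|>ct_{\hat r}\}$. If there is no such $\hat r$, it selects nothing.

Take $m\ge1/q$. Our rule is BH with standard error

$$\hat c:=\min\Big\{c\ge0:\ 1+\sum_{k=1}^{m-1}L_c\big(T(\Pi^kY)\big)\le qm\Big\}. \tag{3.1}$$

The minimum exists because $c\mapsto L_c(x)$ is nonincreasing, right-continuous and eventually zero. If no admissible permutation is available, nothing is selected.

PROPOSITION 3.1. *For every design, every admissible $\Pi$, every estimator (2.2), every $\beta$ and every exchangeable error law, the rule has $\mathrm{FDR}\le q$. This remains true if selections with the wrong sign are counted as false.*

PROOF. A selected index with $\theta_j=0$, or with the wrong sign, satisfies $|\delta_j^{(0)}|\ge|\hat\theta_j|>\hat ct_{\hat r}$. Since $|\hat S|\ge\hat r$, the proportion of such indices is at most $L_{\hat c}(\delta^{(0)})$.

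Let $c^*$ be the smallest $c\ge 0$ with $\sum_{k=0}^{m-1}L_c(\delta^{(k)})\le qm$. As $L_c\le1$, we have $c^*\le\hat c$. Moreover, $c^*$ is invariant under cyclic shifts. By Proposition 2.1,

$$\mathrm{FDR}\le \mathrm E\,L_{c^*}(\delta^{(0)})=\frac1m\,\mathrm E\sum_{k=0}^{m-1}L_{c^*}(\delta^{(k)})\le q.\qquad\square$$

The comparison of $\hat c$ with $c^*$ is the argument of conformal risk control [1]. Worst-case bounds such as $L_c$ underlie the FDR-linking theorem [22]. Permutation bounds on false discoveries for *marginal* association tests appear in [21]. Proposition 2.1 makes these devices available for regression coefficients.

3.2. *The number of observations.* Gaussian knockoffs need about $2p$ observations, whereas our rule needs more than $p/q$. The latter order is unavoidable. Say that a rule *detects strong signals* if, for each $j$ and each fixed error law, it selects $j$ with probability tending to one as $|\beta_j|\to\infty$.

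PROPOSITION 3.2. *Let $m=1/q$ be an integer. Consider possibly randomized rules with $\mathrm{FDR}\le q$ under all exchangeable errors.*

(i) *If $n>p/q$, every design admits such a rule that detects strong signals.*

(ii) *If $p<n<p/q$, some design admits none.*

PROOF. (i) The $p$th exterior power of $\mathbf 1^\perp$ is an irreducible representation of the symmetric group ([13], Proposition 3.12). It is therefore spanned by the permuted copies of the wedge product of the columns of $X$. If $\mathcal U\subset\mathbf 1^\perp$ has dimension at most $n-1-p$, one of these copies must have a nonzero wedge product with a basis of $\mathcal U$. By induction, there are permutations such that $[\mathbf 1,\Pi_1X,\dots,\Pi_mX]$ has full column rank.

We hide the data at a random position, in the spirit of [7]. Draw $\kappa$ uniformly from $\{1,\dots,m\}$ and regress $\Pi_\kappa Y$ on this matrix. The coefficient blocks are $b_k=\beta1\{k=\kappa\}+\delta_k$. The $\delta_k$ are functions of $\Pi_\kappa\varepsilon$, which is independent of $\kappa$. Select $j$ if $|b_{\kappa j}|>\max_{k\ne\kappa}\|b_k\|_\infty$. This rule detects strong signals. A false selection makes $\kappa$ the unique maximizer of $\|\delta_k\|_\infty$, an event of probability at most $1/m$.

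(ii) Take the first $p$ coordinate vectors as regressors. Let $\beta=0$, and let the errors be i.i.d. Gaussian, with $b$ added at one uniformly chosen position. If that position is $j\le p$, the data follow the Gaussian model with $\beta_j=b$. A rule that detects strong signals thus has $\liminf_{b\to\infty}\mathrm{FDR}\ge p/n>q$. □

## 4. One-step $R$-estimation of the coefficient vector.

Let $R_i(y):=\#\{l:y_l\le y_i\}$. Put $K_0(u):=u-1/2$ and $K_\ell(u):=\sqrt2\cos(\ell\pi u)$ for $\ell\ge1$. Write $a_\ell(y)$ for the vector with entries $K_\ell(R_i(y)/n)$.

Given coefficients $\hat\kappa_1,\dots,\hat\kappa_J$, let $a:=\sum_{\ell=1}^J\hat\kappa_\ell a_\ell$. With residuals $e:=(I-G)Y$, the rank-based central sequence is $\Delta:=Pa(e)$. The step length, chosen as in Section 4.3 of [16], and the estimator are

$$\hat s:=\min\big\{J,\ \inf\{s>0:\Delta'a(e-s\Delta)\le0\}\big\},\qquad\hat\theta_j:=w_j'(Y+\hat s\Delta). \tag{4.1}$$

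When $p$ is large and the errors are asymmetric, nonlinear scores of residuals can carry a serious bias [17]. Here $\mathrm E\,a(e)$ is constant on the cycles of $\Pi$, so $P$ removes it exactly.

Let $K_f:=(-f'/f)\circ F^{-1}$, where $F$ is the distribution function of $f$. Put $\mathcal J(K,f):=\int_0^1KK_f$ and $\mathcal I(f):=\int_0^1K_f^2$. We consider two choices of coefficients.

*Fixed scores.* For $K\in L^2(0,1)$ with $\int K=0$, take $\hat\kappa_\ell=\int KK_\ell$.

*Estimated scores.* With $v:=Pa_0(e)$ and the convention $0/0=0$, take

$$\hat\kappa_\ell:=v'\{a_\ell(e)-a_\ell(e-v)\}/\|v\|^2. \tag{4.2}$$

In this case $K$ stands for $K_f$ below. Estimating Fourier coefficients of the score function by shifting rank statistics is an idea of Beran [6].

Both estimators have the form (2.2), so Proposition 3.1 applies to them. For the asymptotics, take $m=\lceil\log n\rceil^2$, $J=\lceil\log\log n\rceil$ and $\Pi$ as in Proposition 2.2. We assume the following.

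(A1) The errors are i.i.d. with a fixed Lipschitz density $f$, a finite fourth moment and $\mathcal I(f)<\infty$.

(A2) There are $B=B_n\ge1$ such that $n\mathrm P(|\varepsilon_1|>B)\to0$ and $B^4h\log^cn\to0$ for every $c$.

If $h=O(p/n)$ and $\mathrm E|\varepsilon_1|^b<\infty$, condition (A2) allows $p=O(n^{1-a})$ for any $a>4/b$. With exponential tails it allows $p=ne^{-\sqrt{\log n}}$.

PROPOSITION 4.1. *Assume (A1), (A2) and $\mathcal J(K,f)>0$. There are nonrandom functions $\xi_n$ with $|\xi_n|=O(J)$, $\mathrm E\,\xi_n(\varepsilon_1)=0$ and*

$$\operatorname{Var}\xi_n(\varepsilon_1)\to\sigma_K^2:=\int K^2\big/\mathcal J^2(K,f),$$

*such that*

$$\max_{j\le p}\big|\hat\theta_j-\theta_j-z_j'\xi_n(\varepsilon)\big|=o_{\rm P}(1).$$

*For estimated scores, $\sigma_K^2=1/\mathcal I(f)$.*

PROOF. See Section A.3. □

## 5. Asymptotic power.

We treat two settings.

(R) The estimator is (4.1), the conditions of Proposition 4.1 hold, and $\sigma:=\sigma_K$.

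(LS) The estimator is $w_j'Y$, the errors are i.i.d. $\mathcal N(0,\sigma^2)$, and the design is arbitrary with $p=o(n)$. The permutation is that of Proposition 2.2, with $m\to\infty$ so slowly that $\omega\to0$.

Let $\phi$ be the standard normal density and $t_*:=\bar\Phi^{-1}(q/2)$. Define $a_q>1$ as the solution $a$ of

$$\int_{t_*}^\infty\frac{a\phi(at)}{\bar\Phi(t)}\,dt=1. \tag{5.1}$$

The substitution $x=at$ shows that the integral decreases from infinity to zero on $(1,\infty)$. Since $\phi(t)/\bar\Phi(t)\le t+1/t$, it is at most $a(1+t_*^{-2})e^{-(a^2-1)t_*^2/2}/(a^2-1)$. Hence $a_{0.05}<1.25$, and $a_q\to1$ as $q\to0$.

PROPOSITION 5.1. *In either setting,*

(i) *$\sigma-o_{\rm P}(1)\le\hat c\le a_q\sigma+o_{\rm P}(1)$, whatever the correlations $\Gamma_{jl}$;*

(ii) *if $\sum_{j,l}\Gamma_{jl}^2=o(p^2)$, then $\hat c\to\sigma$ in probability.*

Let $\pi_n(\theta)$ be the expected proportion of the nonzero coefficients that our rule selects. Let $\pi_n^{\rm BH}(\theta,\sigma_1)$ be the same quantity for BH applied to an observation from $\mathcal N(\theta,\sigma_1^2\Gamma)$, with known standard error $\sigma_1$.

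PROPOSITION 5.2. *In either setting, suppose that $p\to\infty$ and $\sum_{j,l}\Gamma_{jl}^2=p^{1+o(1)}$. Then, for every $\sigma_1>\sigma$,*

$$\liminf_{n\to\infty}\ \inf_{\theta\ne0}\ \{\pi_n(\theta)-\pi_n^{\rm BH}(\theta,\sigma_1)\}\ge0.$$

PROOF OF PROPOSITIONS 5.1 AND 5.2. See Section A.4. □

The correlation condition holds, for example, when $X'X$ has a bounded condition number. The infimum covers all sparsity levels and all signal strengths.

Setting (LS) gives property (ii) of Section 1.2 with no condition on leverages. Setting (R) with estimated scores gives (ii) and (iii) for a single rule, since $1/\mathcal I(f)$ is the Cramér–Rao bound for $\theta_j$ when $f$ is known. For normal scores, the Chernoff–Savage inequality [10] states that $\sigma_K^2\le\operatorname{Var}\varepsilon_1$, with equality only at the Gaussian. At any other density, one may therefore take $\sigma_1$ below the standard deviation of the errors.

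The comparison is with BH, and we do not claim optimality among all rules that control the FDR. Under strong correlation we prove only the bound in Proposition 5.1(i). The constant $C_0$ and the choices of $m$ and $J$ have not been optimized, and finite-sample power is not studied here.

## APPENDIX

**A.1. Nearly orthogonal permuted designs.** For a symmetric matrix $S$, call $(S,t)$ *$\alpha$-safe* if $t>\lambda_{\max}(S)$ and the potential $\operatorname{tr}(tI-S)^{-1}$ is at most $\alpha$. Part (i) of the first lemma is from [3].

LEMMA A.1. *Let $(S,t)$ be $\alpha$-safe. Let $x,y$ be independent, finitely supported random vectors with $\mathrm Exx'\preceq\lambda I$ and $\mathrm Eyy'\preceq\lambda I$, where $\lambda>0$.*

(i) *If $\tau>0$ and $\lambda(\alpha+1/\tau)\le1$, some value of $x$ makes $(S+xx',t+\tau)$ $\alpha$-safe.*

(ii) *If $\mathrm Ey=0$, $\lambda\alpha\le1/2$ and $\tau=6\lambda^2\alpha$, some value of $(x,y)$ makes $(S+xy'+yx',t+\tau)$ $\alpha$-safe.*

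PROOF. Put $R:=((t+\tau)I-S)^{-1}$ and $\varrho:=\operatorname{tr}(tI-S)^{-1}-\operatorname{tr}R$. Then $\varrho\ge\tau\operatorname{tr}R^2$.

(i) The expectation of $x'R^2x/\varrho+x'Rx$ is at most one. For a value at which this quantity is at most one, $x'Rx<1$. By the Sherman–Morrison formula, the potential at $t+\tau$ increases by $x'R^2x/(1-x'Rx)\le\varrho$.

(ii) Let $a=x'Rx$, $b=y'Ry$ and $c=x'Ry$. Define $a_2,b_2,c_2$ in the same way with $R^2$. The update multiplies $\det((t+\tau)I-S)$ by $A:=(1-c)^2-ab$. Logarithmic differentiation in $t$ shows that it adds $A_1/A$ to the potential, where

$$A_1:=2(1-c)c_2+a_2b+ab_2.$$

We have $\mathrm Ec=\mathrm Ec_2=0$ and $2|cc_2|\le2(aba_2b_2)^{1/2}\le a_2b+ab_2$. Therefore

$$\mathrm EA\ge1-\lambda^2\alpha^2\ge3/4,\qquad\mathrm EA_1\le4\lambda^2\alpha\operatorname{tr}R^2<\varrho\,\mathrm EA.$$

Choose a value with $A_1<\varrho A$. If $A\le0$, then $|1-c|\le(ab)^{1/2}$, so $A_1\ge0$, a contradiction. Thus $A>0$.

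The matrix $xy'+yx'$ has at most one positive eigenvalue, so at most one eigenvalue of the updated matrix can reach $t+\tau$. The positive determinant excludes this. Finally, $A_1/A<\varrho$. □

LEMMA A.2. *Let $u_1,\dots,u_N\in\mathbb R^a$ and $v_1,\dots,v_N\in\mathbb R^b$ satisfy $\sum u_iu_i'\preceq I$, $\sum v_iv_i'\preceq I$ and $\sum v_i=0$. Put $\nu:=a+b+1$. A greedy algorithm finds a permutation $\pi$ such that $\|\sum_iu_iv_{\pi(i)}'\|\le C(\nu/N)^{1/4}$, with $C$ universal.*

PROOF. Let $s:=\lceil(\nu N)^{1/2}\rceil$. The norm is always at most one, so we may assume $s\le N/4$. Then $s\ge\nu$.

*Reserves.* Start from $(0,4\nu/N)$ and apply Lemma A.1(i) $s$ times. Take $x$ uniform on the unused $u_i$, with $\lambda=2/N$, $\alpha=N/4$ and $\tau=4/N$. This sets aside $s$ vectors with $\|\sum u_iu_i'\|\le8s/N$. Set aside $s$ of the $v_j$ in the same way.

*Matching.* When $k$ unreserved and unmatched vectors remain on each side, let $\bar u_k,\bar v_k$ be their means. For independent uniform choices $u,v$ among them, define vectors of $\mathbb R^a\times\mathbb R\times\mathbb R^b$ by

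$$x=\Big(\sqrt{\tfrac k{k-1}}(u-\bar u_k),\ \sqrt{\tfrac s{k(k-1)}},\ 0\Big),\qquad y=\Big(0,\ 0,\ \sqrt{\tfrac k{k-1}}(v-\bar v_k)\Big).$$

For $k=N-s,\dots,s+1$, Lemma A.1(ii) applies with $\lambda=1/(k-1)$ and $\alpha=(\nu s)^{1/2}/2$. Start from $(0,\nu/\alpha)$ and match the pair that it provides at each step. The final barrier is at most $\nu/\alpha+12\alpha/s=8(\nu/s)^{1/2}$, and it bounds the norm of $\sum xy'$.

By telescoping, the two nonzero blocks of $\sum xy'$ are

$$\sum_{\rm matched}uv'+s\bar u_s\bar v_s'-(N-s)\bar u_{N-s}\bar v_{N-s}'\qquad\text{and}\qquad\sqrt s\,(\bar v_{N-s}-\bar v_s)'.$$

We always have $\sqrt k\|\bar u_k\|\le1$. Since $\sum v_j=0$, we also have $(N-s)\|\bar v_{N-s}\|\le\sqrt s$. Consequently

$$\Big\|\sum_{\rm matched}uv'\Big\|\le16(\nu/s)^{1/2}+2(2s/N)^{1/2}.$$

Match the $s$ leftover vectors on each side with the reserve of the other side. This adds at most $2(8s/N)^{1/2}$. □

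PROOF OF PROPOSITION 2.2. (i) We may assume $n\ge m$. Split the rows of $Q$ into $m$ blocks of size $N=\lfloor n/m\rfloor$ and a remainder. Let $\bar q_k$ be the block means, and let $\rho$ be the sum of the squared norms of the remaining rows. For a uniformly random split,

$$\mathrm E\Big[\rho+N\sum_k\|\bar q_k\|^2\Big]\le2mp/n.$$

The method of conditional expectations gives a split satisfying this bound.

Let $Q_k$ be the $k$th block after centering. For $k=2,\dots,m$, reorder its rows by Lemma A.2. Take for the $u_i$ the rows of an orthonormal basis of the column space of $[Q_1,\dots,Q_{k-1}]$. Then $\|Q_l'Q_k\|\le C(m^2p/n)^{1/4}$ for all $l\ne k$.

Let $\Pi$ shift the blocks cyclically and fix the remainder. For $1\le k<m$,

$$\|Q'\Pi^kQ\|\le Cm(m^2p/n)^{1/4}+2mp/n,$$

which proves (i).

(ii) The matrix $Z=[Q,\Pi Q,\dots,\Pi^{m-1}Q]$ satisfies $\|Z'Z-I\|\le\omega$. Hence $\Pi$ is admissible and $G\preceq\mathbf 1\mathbf 1'/n+2ZZ'$, which gives $g\le2mh$. Write $z_j=Zu$, with $u$ a unit vector supported on the first block. Then $w_j=Z(Z'Z)^{-1}u$, so $\|w_j-z_j\|\le3\omega$. Finally, $\|\bar\Pi z_j\|^2=z_j'\bar\Pi z_j\le2/m$. □

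**A.2. Ranks of the residuals.** Assume (A1) and (A2). We may take $\mathrm E\varepsilon_1=0$ and $g\le1/4$. Constants $C$ may now depend on $f$. Write $U_n\prec b_n$ if $U_n=O_{\rm P}(b_n\log^cn)$ for some $c$.

Put $\gamma:=B^2g^{1/2}$. It tends to zero faster than any power of $1/\log n$, and $1/n\le D/n\le g$. For $0\le\ell\le J$, define

$$\psi_\ell:=K_\ell\circ F,\qquad\mathcal J_\ell:=\mathcal J(K_\ell,f)=\mathrm E\psi_\ell'(\varepsilon_1),\qquad\zeta_\ell:=\psi_\ell(\varepsilon)-\mathcal J_\ell\,\varepsilon.$$

Unit vectors in $\mathcal W$ have entries bounded by $g^{1/2}$. Let $\mathcal D$ be a nonrandom set of at most $2n$ unit vectors in $\mathcal W\cap\mathbf 1^\perp$, and let $|\psi(x)|\le(1+|x|)\log^cn$. Truncation at $B$ and Bernstein's inequality give

$$\max_{d\in\mathcal D}|d'\psi(\varepsilon)|=O_{\rm P}\big(\{\operatorname{Var}\psi(\varepsilon_1)\log n\}^{1/2}+\gamma\log^{c+1}n\big). \tag{A.1}$$

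This holds simultaneously for $J+1$ such functions. Similarly, $\|G\varepsilon\|_\infty\prec\gamma$.

Let $\hat F$ be the empirical distribution function of the residuals, $\bar F:=\mathrm E\hat F$ and $H:=\sqrt n(\hat F-\bar F)$. Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$.

LEMMA A.3. *We have $\mathrm E\|H\|_2^2\le C$ and, for $|b|\le1$,*

$$\mathrm E\|H(\cdot+b)-H\|_2^2\le C(|b|+g^{1/2}).$$

PROOF. Write $e_i=\alpha_i\varepsilon_i-u_i$, where $\alpha_i:=1-G_{ii}$, $u:=A\varepsilon$ and $A:=G-\operatorname{diag}G$. Then $\|A\|\le1$, $\mathrm Eu_i^2\le Cg$, and $u_i$ is independent of $\varepsilon_i$.

Let $T_i:=1\{e_i\le\cdot\}-1\{\varepsilon_i\le\cdot\}$, and let $\mathrm E_i$ integrate out $\varepsilon_i$. Decompose

$$T_i=u_if+\Psi_i(u_i)+M_i,$$

where $M_i:=T_i-\mathrm E_iT_i$ and $\Psi_i(y):=F((\cdot+y)/\alpha_i)-F-yf$. With $H_0$ the empirical process of the errors and $\Psi:=n^{-1/2}\sum_i\Psi_i(u_i)$,

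$$H=H_0+f\,n^{-1/2}\sum_iu_i+(\Psi-\mathrm E\Psi)+n^{-1/2}\sum_iM_i.$$

Both $f'$ and $xf'(x)$ lie in $L^2$. Indeed, $\mathcal I(f)$ is finite, $f$ is bounded, and

$$\sup_x x^2f(x)\le2\mathrm E|\varepsilon_1|+(\mathcal I(f)\mathrm E\varepsilon_1^4)^{1/2}.$$

The first two terms of $H$ thus satisfy the asserted bounds by direct calculation. It suffices to show that the last two have mean squared norm $O(g^{1/2})$.

The $L^2$-valued derivative $\Psi_i'$ is $C$-Lipschitz, and $\|\Psi_i'(0)\|_2\le Cg$. So $\partial_l\Psi=n^{-1/2}\sum_iA_{il}\Psi_i'(u_i)$ is $Cgn^{-1/2}$-Lipschitz in $\varepsilon_l$. Apply the Efron–Stein inequality and expand around $\varepsilon_l=0$, where the derivative is independent of $\varepsilon_l$. Using the fourth moment,

$$\mathrm E\|\Psi-\mathrm E\Psi\|_2^2\le C\sum_l\big(\mathrm E\|\partial_l\Psi\|_2^2+g^2/n\big)\le\frac Cn\sum_i\mathrm E\|\Psi_i'(u_i)\|_2^2+Cg^2\le Cg.$$

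Next, $\mathrm E\|M_i\|_2^2\le\mathrm E|e_i-\varepsilon_i|\le Cg^{1/2}$. Let $T_i^{(l)}$ be $T_i$ with $\varepsilon_l$ replaced by an independent copy $\tilde\varepsilon_l$, and put $x_l:=\varepsilon_l-\tilde\varepsilon_l$. The operators $I-\mathrm E_i$ are commuting orthogonal projections. Hence, for $i\ne l$,

$$\mathrm E\langle M_i,M_l\rangle=\mathrm E\langle T_i-T_i^{(l)},\,T_l-T_l^{(i)}\rangle.$$

Up to sign, the two factors are indicators of intervals. These have an endpoint at $e_i$ and $e_l$, and lengths $|G_{il}x_l|$ and $|G_{il}x_i|$, respectively. The inner product is therefore bounded in absolute value by

$$|G_{il}|\min(|x_i|,|x_l|)\;1\{|e_i-e_l|\le|G_{il}|(|x_i|+|x_l|)\}.$$

The coefficient of $\varepsilon_i$ in $e_i-e_l$ is at least $1/2$. The density of $(\varepsilon_i,x_i)$ at $(y,x)$ is at most $k(x):=\sup_yf(y)f(y-x)$. Bounding this supremum by the integral of the absolute derivative gives

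$$\int|x|k(x)\,dx\le2\mathrm E\big[|(f'/f)(\varepsilon_1)|\,|x_1|\big]<\infty.$$

Integrating first over $y$, we obtain

$$|\mathrm E\langle M_i,M_l\rangle|\le8G_{il}^2\,\mathrm E|x_l|\int|x|k(x)\,dx\le CG_{il}^2.$$

Since $\sum_lG_{il}^2\le g$, the lemma follows. □

LEMMA A.4. *If $\mathcal D$ lies in the range of $P$, then*

$$\max_{\ell\le J}\ \max_{d\in\mathcal D}|d'\{a_\ell(e)-\zeta_\ell\}|\prec\gamma^{1/6}.$$

PROOF. Fix $\ell$ and put $\psi:=K_\ell\circ\bar F$. The density of $\bar F$ is bounded and Lipschitz, uniformly in $n$. So $\psi'$ is bounded and Lipschitz with constant $L:=CJ^2$. The bounds below are moment bounds, or depend on $\ell$ only through $L$. They are therefore uniform in $\ell$.

*Step 1: from ranks to $\psi(e)$.* Convolve $H$ with a smooth, compactly supported probability density at scale $b=\gamma^{1/3}$, and call the result $\tilde H$. By Lemma A.3,

$$\|H-\tilde H\|_2\prec\gamma^{1/6},\qquad\|\tilde H'\|_2+\|\tilde H\|_\infty+\|\tilde H'\|_\infty\prec\gamma^{-1/2}.$$

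The residuals are almost surely distinct. Suppose that a right-continuous function $\Lambda$ vanishes at $\pm\infty$, jumps by $n^{-1/2}$ at each $e_i$, and is otherwise absolutely continuous with $\Lambda'\ge-M\sqrt n$. The total increment of $\Lambda^3$ is zero, and its jump at $e_i$ is at least $\frac34n^{-1/2}\Lambda(e_i)^2$. Hence

$$n^{-1}\sum_i\Lambda(e_i)^2\le4M\|\Lambda\|_2^2. \tag{A.2}$$

This applies, with $M\prec1$, to $H$ and to $H-\tilde H$.

Put $\chi:=K_\ell'(\bar F)\tilde H$. The $i$th entry of $a_\ell(e)-\psi(e)$ is

$$n^{-1/2}\chi(e_i)+O\big(Ln^{-1/2}|H-\tilde H|(e_i)+Ln^{-1}H(e_i)^2\big).$$

By (A.2), the Cauchy–Schwarz inequality and $\|d\|_\infty\le g^{1/2}$, the remainder contributes $\prec\gamma^{1/6}$, uniformly in $d$. For the main term,

$$n^{-1/2}|d'\chi(e)|\le\|\chi'\|_\infty\|G\varepsilon\|_\infty+n^{-1/2}\|\chi'\|_2\Big(\int\|P1\{\varepsilon\le x\}\|^2dx\Big)^{1/2}.$$

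The integral has mean $D\int F(1-F)\le Cng$. So this contribution is $\prec\gamma^{1/2}$.

*Step 2: from $\psi(e)$ to $\psi(\varepsilon)$.* Replace each $\varepsilon_i$ by $\varepsilon_i1\{|\varepsilon_i|\le B\}$. With probability tending to one, this changes nothing. The new mean is $o(n^{-1/2})$, and $\mathrm E\psi'(\varepsilon_1)$ differs from $\bar{\mathcal J}:=\int\psi'f$ by $o(L/n)$. Consider

$$Z:=d'\{\psi(e)-\psi(\varepsilon)+\bar{\mathcal J}\varepsilon\}.$$

Since $G$ commutes with $\Pi$, the expectation of the vector in braces is constant on cycles. Thus $\mathrm EZ=0$.

We use the following consequence of Theorem 2 of [8]. Let $Z$ be a function of independent variables, and let $Z^{(l)}$ be its value when the $l$th variable is resampled. Then, for $r\ge2$,

$$\|Z-\mathrm EZ\|_{L^r}\le4\sqrt r\,\Big\|\Big(\sum_l(Z-Z^{(l)})^2\Big)^{1/2}\Big\|_{L^r}. \tag{A.3}$$

Take $r=\lceil\log n\rceil$. With $\odot$ the coordinatewise product, $Gd=d$ gives

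$$\nabla Z=(I-G)\big[d\odot\{\psi'(e)-\psi'(\varepsilon)\}\big]-G\big[d\odot\{\psi'(\varepsilon)-\bar{\mathcal J}\}\big].$$

The first term has norm at most $L\|G\varepsilon\|_\infty$. By (A.3), $\|G\varepsilon\|_\infty$ has $L^r$ norm at most $CB(rg)^{1/2}$. The second term is a sum of independent vectors whose squared norms add up to at most $CL^2g$. By (A.3) again, its Euclidean norm has $L^r$ norm at most $CL(rg)^{1/2}$.

When $\varepsilon_l$ moves within $[-B,B]$, the derivative $\partial_lZ$ changes by at most

$$CL\Big\{|d_l|(Bg+\|G\varepsilon\|_\infty)+B\sum_i|d_i|G_{il}^2\Big\}.$$

The matrix $(G_{il}^2)$ has row sums at most $g$. These bounds thus form a vector of norm at most $CL(Bg+\|G\varepsilon\|_\infty)$. Resampling moves a coordinate by at most $2B$, so (A.3) yields $\|Z\|_{L^r}\le CLr\gamma$. The maximum of $|Z|$ over $d$ and $\ell$ is therefore $\prec\gamma$.

*Step 3: from $\bar F$ to $F$.* Since $\mathrm E(e_i-\varepsilon_i)^2\le Cg$ and $f$ is bounded, $\|\bar F-F\|_\infty\le Cg^{1/4}$. Hence $\|\psi-\psi_\ell\|_\infty$ and $|\bar{\mathcal J}-\mathcal J_\ell|=|\int(\psi-\psi_\ell)f'|$ are at most $CLg^{1/4}$. An application of (A.1) completes the proof. □

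LEMMA A.5. *Fix $c$. Uniformly over $\ell\le J$ and over $v\in\mathcal W\cap\mathbf 1^\perp$ with $\|v\|\le\sqrt D\log^cn$ and $\|v\|_\infty\le\gamma\log^cn$,*

$$\|P\{a_\ell(\varepsilon-v)-\psi_\ell(\varepsilon)+\mathcal J_\ell v\}\|=O_{\rm P}(J\sqrt D/\log n).$$

PROOF. Let $F_v$ be the empirical distribution function of $\varepsilon-v$. Since $f$ is Lipschitz and $\mathbf 1'v=0$, the mean of $F_v(x)-F_0(x)$ is $O(\|v\|^2/n)$. Each indicator difference in it has variance at most $C\|v\|_\infty$.

Apply Bernstein's inequality for $x\in n^{-1}\mathbb Z\cap[-n,n]$ and for $v$ in a $1/n$-net. There are at most $n^{CD}$ such pairs. Extend to all $x$ and $v$ by monotonicity. This gives, for some $c'$,

$$\sqrt n\sup_v\|F_v-F\|_\infty=O_{\rm P}\big(1+\{(\gamma D)^{1/2}+Dn^{-1/2}\}\log^{c'}n\big)=O_{\rm P}(\sqrt D/\log n).$$

The last step uses $m-1\le D\le ng$. Since $|K_\ell'|\le CJ$, we may replace $a_\ell(\varepsilon-v)$ by $\psi_\ell(\varepsilon-v)$.

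The Taylor remainder $\|\psi_\ell(\varepsilon-v)-\psi_\ell(\varepsilon)+\psi_\ell'(\varepsilon)\odot v\|$ is $\prec\gamma\sqrt D$. It remains to note that

$$\|G\operatorname{diag}\{\psi_\ell'(\varepsilon)-\mathcal J_\ell\}G\|\prec g^{1/2}.$$

This follows from the matrix Bernstein inequality [23]. For independent centered symmetric $n\times n$ matrices with $\|M_i\|\le R$ and $\|\sum\mathrm EM_i^2\|\le S$, it gives $\mathrm P(\|\sum M_i\|>t)\le2n\exp\{-t^2/(2S+2Rt/3)\}$. Here $R$ and $S$ are at most $CJ^2g$. □

**A.3. Representation of the $R$-estimator.**

PROOF OF PROPOSITION 4.1. Let $\eta$ denote any quantity that is $O_{\rm P}(J^c/\log n)$ for some $c$. Then $\eta\sqrt{\log n}=o_{\rm P}(1)$.

Put $d_j:=Pw_j$. Apply Lemma A.4 and (A.1) to the normalized $d_j$ and to the normalized nonzero columns of $P$. These columns have norm at most $g^{1/2}$, so $\max_\ell\|Pa_\ell(e)\|_\infty\prec\gamma$.

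The ranks of $e$ are those of $\varepsilon-v_0$, where $v_0:=(G-\mathbf 1\mathbf 1'/n)\varepsilon$ is covered by Lemma A.5. Hence

$$\|Pa_\ell(e)-P\zeta_\ell\|\le\eta\sqrt D,\qquad\|P\{a_\ell(e-v)-a_\ell(e)\}+\mathcal J_\ell v\|\le\eta\sqrt D. \tag{A.4}$$

The second bound is uniform over the vectors $v$ of Lemma A.5 that lie in the range of $P$.

Suppose that $\zeta$ has i.i.d. centered entries with variance $\varsigma^2$ and fourth moment $O(J^c)$. Then $\|P\zeta\|^2$ has mean $D\varsigma^2$ and variance at most $2D\varsigma^4+O(J^cgD)$. Therefore

$$\|P\zeta\|/\sqrt D=\varsigma\{1+o_{\rm P}(1)\}+\eta. \tag{A.5}$$

The entries of $\zeta_0$ have positive variance, since otherwise $\varepsilon_1$ would be uniform. By (A.4) and (A.5), the coefficients (4.2) thus satisfy $\max_\ell|\hat\kappa_\ell-\mathcal J_\ell|=\eta$. For both choices of scores, then, $\max_\ell|\hat\kappa_\ell-\kappa_\ell|=\eta$, where $\kappa_\ell:=\int KK_\ell$. Put

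$$\mathcal J^{(n)}:=\sum_{\ell=1}^J\kappa_\ell\mathcal J_\ell,\qquad\xi_n:=\frac1{\mathcal J^{(n)}}\sum_{\ell=1}^J\kappa_\ell\psi_\ell,\qquad\zeta:=\mathcal J^{(n)}\{\xi_n(\varepsilon)-\varepsilon\}.$$

By Parseval's identity, $\mathcal J^{(n)}\to\mathcal J(K,f)$, and $\xi_n$ has the stated properties. Let $\varsigma^2$ be the variance of the entries of $\zeta$. From (A.4),

$$\|\Delta-P\zeta\|\le\eta\sqrt D,\qquad\sup_{0\le s\le J}\|Pa(e-s\Delta)-(1-s\mathcal J^{(n)})\Delta\|\le\eta\sqrt D.$$

For large $n$ we have $J\mathcal J^{(n)}>1$. The definition of $\hat s$ then gives $|1-\hat s\mathcal J^{(n)}|\,\|\Delta\|\le\eta\sqrt D$. By (A.5) and $\hat s\le J$,

$$|1-\hat s\mathcal J^{(n)}|\,\varsigma=\eta. \tag{A.6}$$

This holds even if $\varsigma\to0$, as happens for normal scores at the Gaussian.

Lemma A.4 and (A.1) give $\max_j\hat s\,|d_j'\{a(e)-\zeta\}|=o_{\rm P}(1)$. Similarly, (A.1) and (A.6) give $\max_j|(\hat s-1/\mathcal J^{(n)})\,d_j'\zeta|=o_{\rm P}(1)$. Hence, uniformly in $j$,

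$$\hat\theta_j-\theta_j=z_j'\xi_n(\varepsilon)+(w_j-d_j)'\varepsilon+(d_j-z_j)'\xi_n(\varepsilon)+o_{\rm P}(1).$$

By Proposition 2.2, $\|w_j-d_j\|$ and $\|d_j-z_j\|$ are $O(1/\log n)$. By (A.1), the two middle terms are uniformly $o_{\rm P}(1)$. □

**A.4. Calibration and power.** Put $Z_{kj}:=z_j'\Pi^k\xi_n(\varepsilon)$ in setting (R), and $Z_{kj}:=w_j'\Pi^k\varepsilon$ in setting (LS). Three facts hold in both settings.

(a) The variable $\max_j|\delta_j^{(k)}-Z_{kj}|$ is $o_{\rm P}(1)$, and its law does not depend on $k$.

(b) Each $Z_{kj}$ is asymptotically $\mathcal N(0,\sigma^2)$. Along any sequence of indices, $Z_{kj}$ and $Z_{k'l}$ are asymptotically independent if $k\ne k'$, or if $k=k'$ and $\Gamma_{jl}\to0$. This follows from Proposition 2.2 and, in (R), from Lindeberg's theorem.

(c) For $c>\sigma$ there is a $\rho>0$ such that, for large $n$,

$$\mathrm P(|Z_{kj}|>ct_r)\le C(r/p)^{1+\rho},\qquad1\le r\le p.$$

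To see (c), fix $b\in(1,c^2/\sigma^2)$. The probability is eventually at most $2e^{-bt_r^2/2}$. This is immediate in (LS). In (R) it follows from Bernstein's inequality, since the summands are $O(Jh^{1/2})$ and $t_1=O(\sqrt{\log n})$. Any $\rho<b-1$ then works.

PROOF OF PROPOSITION 5.1. All thresholds satisfy $t_r\ge t_*>0$. By (a), if $c_1<c<c_2$, then

$$L_{c_2}(Z_k)\le L_c(\delta^{(k)})\le L_{c_1}(Z_k)$$

for all but $o_{\rm P}(m)$ values of $k$. It therefore suffices to compare $\bar L_c:=m^{-1}\sum_{k\ge1}L_c(Z_k)$ with $q$. By (b) and Chebyshev's inequality, the empirical law of all the $Z_{kj}$ converges to $\mathcal N(0,\sigma^2)$ in probability.

For $c<\sigma$, taking $r=p$ gives $\bar L_c\ge2\bar\Phi(ct_*/\sigma)-o_{\rm P}(1)$, and $2\bar\Phi(ct_*/\sigma)>q$. This proves the lower bound.

Now let $a:=c/\sigma>1$ and $0<\epsilon<1/2$. By (c),

$$\mathrm E\max_{r\le\epsilon p}\frac{V_c(Z_k,r)}r\le\sum_{i\ge0:\,2^i\le2\epsilon p}2^{1-i}\,\mathrm EV_c(Z_k,2^i)\le C\epsilon^\rho. \tag{A.7}$$

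For the other values of $r$,

$$\max_{r>\epsilon p}\frac{V_c(Z_k,r)}r\le\frac qp\sum_j\frac{1\{|Z_{kj}|>ct_*\}}{\max\{2\bar\Phi(|Z_{kj}|/c),\,q\epsilon\}}.$$

The average of the right side over $k$ converges in probability to at most $q$ times the integral in (5.1). That bound is smaller than $q$ when $a>a_q$. Letting $\epsilon\to0$ in (A.7) proves (i).

Under the condition of (ii), the empirical law of $(Z_{kj})_{j\le p}$ converges for each $k$ separately. Hence

$$\max_{r>\epsilon p}\frac{V_c(Z_k,r)}r\le q\sup_{t\ge t_*}\frac{\bar\Phi(at)}{\bar\Phi(t)}+o_{\rm P}(1).$$

The supremum is below one for every $a>1$. The variables $L_c(Z_k)$ are bounded and identically distributed, so (A.7) now gives (ii). □

PROOF OF PROPOSITION 5.2. Take any sequence of nonzero $\theta$, with support $S$ of size $s$. We pass to subsequences freely.

*Case 1: $s/p\to\lambda>0$.* This is a fixed-point argument of the kind used in [14]. Let the empirical law of $(|\theta_j|)_{j\in S}$ converge to $\nu$ on $[0,\infty]$. For $0<u\le1$ and a standard normal $Z$, put

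$$N_\sigma(u):=\int\mathrm P\big(|x/\sigma+Z|>\bar\Phi^{-1}(u/2)\big)\,d\nu(x),\qquad M_\sigma(u):=(1-\lambda)u+\lambda N_\sigma(u).$$

Consider the indices with $2\bar\Phi(|\hat\theta_j|/\hat c)<u$. By (a), (b) and Proposition 5.1(ii), their proportion converges in probability to $N_\sigma(u)$ within $S$ and to $M_\sigma(u)$ overall. By monotonicity, the convergence is locally uniform on $(0,1]$.

For $0<x<\infty$ the integrand is strictly concave in $u$, and for $x=\infty$ it equals one. So $M_\sigma(u)/u$ is strictly decreasing, unless $\nu$ is concentrated at zero, in which case it equals one. It follows that $q\hat r/p$ (zero if nothing is selected) converges in probability to

$$u_\sigma:=\sup\{u:M_\sigma(u)\ge u/q\},\qquad\sup\varnothing:=0.$$

Thus $\pi_n(\theta)\to N_\sigma(u_\sigma+)$. Indeed, $N_\sigma$ is continuous on $(0,1]$, and $u_\sigma=0$ forces $N_\sigma(0+)=0$.

The same argument gives $\pi_n^{\rm BH}(\theta,\sigma_1)\to N_{\sigma_1}(u_{\sigma_1}+)$. Since $N_\sigma\ge N_{\sigma_1}$, we have $u_\sigma\ge u_{\sigma_1}$, and the claim follows.

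*Case 2: $s/p\to0$.* Fix $\sigma<\sigma_2<\sigma_1$, and let $S_1:=\{j:|\theta_j|\ge\sigma_2t_s\}$. Assume that $|S_1|/s\to\lambda$.

We first bound the power of the benchmark. Let $V(r)$ count its standardized errors that exceed $t_r$ in absolute value, so that $\mathrm EV(r)=qr$. A centered even function has no Hermite component of degree below two. Therefore

$$\operatorname{Var}V(r)\le qrA,\qquad A:=p^{-1}\sum_{j,l}\Gamma_{jl}^2=p^{o(1)}.$$

Recall that $t_r\sim\{2\log(p/r)\}^{1/2}$ when $r/p\to0$. We can thus choose $R$ with $R/\max(s,A)\to\infty$ and $t_R\sim t_s$.

If the benchmark makes $r\ge R$ selections, then $V(r)\ge r-s=(1-o(1))r$. Apply Chebyshev's inequality at the points $pb^{-i}\ge R$, with $1<b<1/q$. The probability of making at least $R$ selections is then $O(A/R)\to0$. So indices outside $S_1$ are selected with uniformly vanishing probability, and

$$\limsup\pi_n^{\rm BH}(\theta,\sigma_1)\le\lambda.$$

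If $\lambda=0$, there is nothing more to prove. Otherwise put $r:=\lceil\lambda s/2\rceil$, so that $t_r\sim t_s\to\infty$. The errors $\hat\theta_j-\theta_j$ are tight uniformly in $j$, and $\hat c\to\sigma<\sigma_2$ in probability. Hence all but $o_{\rm P}(s)$ indices of $S_1$ satisfy $|\hat\theta_j|>\hat ct_r$. With probability tending to one there are at least $r$ of them, and then all of these are selected. Thus $\liminf\pi_n(\theta)\ge\lambda$. □
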